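\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,dsfont}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\lfrf}[1]{\left\lfloor #1\right\rfloor}

\title{A short proof of the transfer of mixing\\ for Markov chains in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

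\begin{document}

\maketitle

\begin{abstract}
A Markov chain in a strongly mixing random environment is itself strongly mixing under suitable drift and small set conditions, even when their parameters depend on the environment. This was proved, with a rate, by Lovas and Truquet. We give a short proof of their theorem, with the same rate and with explicit constants. We show that the annealed probability that two copies of the chain have not met satisfies a linear recursive inequality along deterministic blocks of time. Markov's inequality and the definition of the mixing coefficient replace the return times, the quenched estimates and the exponential inequality of the original argument.
\end{abstract}

\section{Introduction}

Autoregressive models with exogenous covariates, queues with dependent arrivals and stochastic algorithms fed by a data stream all have transition laws that are driven by an external process. They are Markov chains in random environments (MCREs). To apply the limit theory of weakly dependent sequences to them, one needs to know that the chain inherits the strong mixing of its environment, and at what rate.

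Ergodic properties of MCREs under drift and small set conditions were obtained in \cite{GR}, \cite{LR} and \cite{T21}. The transfer of mixing was studied in \cite{T23} under a Doeblin-type condition, and in \cite{L} under long-term contractivity with a uniform minorization constant. Lovas and Truquet \cite[Theorem 2.8]{LT} then covered non-stationary environments, non-uniform minorization and subgeometric contraction at once. Theirs is the theorem that we reprove. The later works \cite{LRT} and \cite{H} reach better rates under different hypotheses: pathwise contraction up to a constant in the first, a random Doeblin condition and a form of $\psi$-mixing in the second. They do not contain the theorem of \cite{LT}, and we know of no proof of it other than the original one.

That proof builds on \cite{T21} and has two stages. First the environment is frozen and a sequence of favorable times is extracted from it. Along these times, exponential moments for the returns of two copies of the chain to a small set give a quenched coupling bound. Then the number of favorable times is bounded from below, by a truncation and an exponential inequality for mixing sequences \cite[Theorem 6.1]{Rio}.

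We need neither stage. We follow a single number, the annealed probability $u_s$ that the two copies differ at time $s$, and we make one attempt to couple them, at time $s+q$. The event that they differ at time $s$ involves only the earlier environment, so it is almost independent of the environment shortly before $s+q$. The latter is favorable with probability at least $1/2$, and the attempt then has a fixed chance of success, up to a small error. The outcome is
\[
u_{s+q+1}-e\le \theta\,(u_s-e),
\]
with a constant $\theta<1$ and an explicit error $e$. Iterating this inequality proves the theorem.

The closest precedent is \cite[Lemma 1]{T23}, where a recursion of this type bounds the mean of a product of mixing $[0,1]$-valued variables. Such a product controls the coupling under Doeblin's condition. It also does in \cite{LRT}, where pathwise contraction keeps the copies close and coupling is attempted at deterministic times. Our contribution is to run the recursion on the non-coupling event itself and to apply the drift inequality on that event, so that no product bound is required. The favorable event that we use is a simplified form of the truncated events in \cite[Lemma A.5]{LT}. The other ingredients are standard and are credited where they appear.

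Section~\ref{sec:main} states the theorem and two consequences, and Section~\ref{sec:proof} proves them. An example in Appendix~\ref{ap:annex} explains two conventions that are implicit in the statement of \cite{LT}.

\bigskip
\noindent
{\bf Notations and conventions.} We write $\N=\{0,1,\ldots\}$. Empty sums equal $0$ and empty products equal $1$. The strong mixing coefficients of a process $U=(U_t)$ are
\[
\alpha^U(n)=\sup_j\,\sup\big\{|\P(A\cap B)-\P(A)\P(B)| :\ A\in\sigma(U_t,\,t\le j),\ B\in\sigma(U_t,\,t\ge j+n)\big\}.
\]
They are non-increasing in $n$, and $U$ is called $\alpha$-mixing when they tend to $0$.

\section{Main results}\label{sec:main}

Throughout, $\X$ and $\Y$ are Polish spaces, $Q(y,x,\cdot)$ is a probability kernel from $\Y\times\X$ to $\X$, and $Y=(Y_t)_{t\in\N}$ is a $\Y$-valued process, not necessarily stationary.

\begin{definition}
An $\X$-valued process $X=(X_t)$ is an MCRE with kernel $Q$ and environment $Y$ if, for every $t$,
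\[
\P\big(X_{t+1}\in A\mid (X_s)_{s\le t},\,Y\big)=Q(Y_t,X_t,A),\qquad A\in\B(\X).
\]
\end{definition}

We fix such a chain $(X_t)_{t\in\N}$, with $X_0$ independent of $Y$. Let $\eps=(\eps_t)$ be i.i.d.\ uniform variables on $[0,1]$, independent of $(X,Y)$. A measurable map $f:\X\times\Y\times[0,1]\to\X$ \emph{represents} $Q$ if $f(x,y,\eps_1)$ has law $Q(y,x,\cdot)$ for all $x$ and $y$. Given $f$, the trajectory issued from $x$ at time $s$ is
\[
Z_{s,s}^x=x,\qquad Z_{s,t+1}^x=f(Z_{s,t}^x,Y_t,\eps_{t+1}),\quad t\ge s.
\]
For a point $x_0\in\X$, the quantity to be estimated is
\[
b(n)=\sup_{j\in\N}\P\big(Z_{j,j+n}^{X_j}\ne Z_{j,j+n}^{x_0}\big).
\]

\subsection{Transition of mixing properties}

The \emph{drift condition} asks for measurable functions $V:\X\to[0,\infty)$, $\ga:\Y\to(0,\infty)$ and $K:\Y\to[1,\infty)$ with
\begin{equation}\label{eq:drift}
\int_\X V(z)\,Q(y,x,\mathrm{d}z)\le\ga(y)V(x)+K(y),\qquad x\in\X,\ y\in\Y.
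\end{equation}
The \emph{minorization condition} at level $R>0$ asks for a probability kernel $\nu_R$ from $\Y$ to $\X$ and a measurable function $\beta(R,\cdot):\Y\to[0,1)$ with
\begin{equation}\label{eq:small}
Q(y,x,\cdot)\ge(1-\beta(R,y))\,\nu_R(y,\cdot)\qquad\text{whenever } V(x)\le R.
\end{equation}
We abbreviate $\ga_t=\ga(Y_t)$ and $K_t=K(Y_t)$ for $t\ge0$, put $K_{-1}=1$, and define
\[
d_0=\sup_{t\ge0}\E[K_t+\ga_t],\qquad
d_\ell=\sup_{t\ge-1}\E[K_t\ga_{t+1}\cdots\ga_{t+\ell}]\quad(\ell\ge1),\qquad
r_i=\sum_{\ell\ge i}d_\ell .
\]

\begin{assumption}\label{as:main}
Condition \eqref{eq:drift} holds with $\E[V(X_0)]<\infty$, condition \eqref{eq:small} holds at every level $R>0$, and:
\begin{itemize}
\item[\bf A1] $r_0<\infty$.
\item[\bf A2] $\sup_{t\in\N}\P(\beta(R,Y_t)>1-\eta)\to0$ as $\eta\downarrow0$, for each $R>0$.
\end{itemize}
\end{assumption}

\paragraph{Note.} This is Assumption 2.4 of \cite{LT}, with the conventions $K\ge1$ and $\E[V(X_0)]<\infty$ made explicit. The original proof uses both (see Lemmas 2.6 and A.5 there), and Appendix~\ref{ap:annex} shows that the theorem fails if either one is dropped.

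\medskip
All the constants can be fixed now. Take $R=16r_0$, which is at least $16$, and use {\bf A2} to choose $\eta\in(0,1)$ with
\begin{equation}\label{eq:eta}
\sup_{t\in\N}\P\big(\beta(R,Y_t)>1-\eta\big)\le\tfrac14 .
\end{equation}
Then set
\[
\theta=1-\eta/4,\qquad \kappa=\sqrt\theta,\qquad c=2+V(x_0)+\E[V(X_0)].
\]
The following statement is Theorem 2.8 of \cite{LT}, with these values for its constants.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:main}, some map $f$ representing $Q$ satisfies, for all $x_0\in\X$ and $n\ge1$,
\begin{equation}\label{eq:main}
b(n)\le c\,\Delta(n),\qquad\text{where}\quad
\Delta(n)=\inf_{1\le i\le q\le n}\big\{r_i+\kappa^{n/q}+\alpha^Y(q+1-i)\big\}.
\end{equation}
\end{theorem}

The mixing rate of the pair $(X_t,Y_t)_{t\in\N}$, which is Corollary 2.9 of \cite{LT}, follows.

\begin{corollary}\label{cor:mix}
Under Assumption~\ref{as:main}, we have $\alpha^{X,Y}(n)\le(c+1)\Delta(n)$ for all $n\ge1$.
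\end{corollary}

\paragraph{Notes}
\begin{enumerate}
\item If $Y$ is $\alpha$-mixing, the choice $q=\lfrf{\sqrt n}$, $i=\lceil q/2\rceil$ shows that $\Delta(n)\to0$. The two bounds themselves do not require this hypothesis.
\item The proof uses \eqref{eq:small} only at the level $R=16r_0$, and {\bf A2} only through \eqref{eq:eta}.
\end{enumerate}

\subsection{Forward coupling with the stationary solution}

In a stationary environment, Theorem~\ref{thm:main} also produces the stationary solution of \cite{T21}, together with the bounds of Theorems 2.10 and 2.12 in \cite{LT}. Here $Y$ and $\eps$ are indexed by $\Z$.

\begin{corollary}\label{cor:stat}
Let Assumption~\ref{as:main} hold, with $Y$ stationary and $\alpha$-mixing. There are an MCRE $(X_t^*)_{t\in\Z}$ with kernel $Q$ and a constant $c'$ such that $(X^*,Y)$ is stationary and, for all $n\ge1$,
\[
\P\big(Z_{0,t}^{X_0}\ne X_t^*\text{ for some }t\ge n\big)\le c'\Delta(n),
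\qquad \alpha^{X^*,Y}(n)\le c'\Delta(n).
\]
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We quote only one result, the randomization lemma \cite[Lemma 3.22]{Kal}: if $\mu$ is a probability kernel from a measurable space $T$ to a Polish space, there is a measurable map $g$ on $T\times[0,1]$ such that $g(z,\eps_1)$ has law $\mu(z,\cdot)$ for every $z\in T$.

\subsection{Basic lemmas and notations}

The map $f$ comes from the splitting construction of Athreya and Ney \cite{AN} and Nummelin \cite{Num}. Versions for MCREs appear in \cite{GR}, \cite{LR} and \cite{L}.

\begin{lemma}\label{lem:split}
There is a map $f$ representing $Q$ such that $f(x,y,v)=f(x',y,v)$ whenever $V(x)\le R$, $V(x')\le R$, $\beta(R,y)\le1-\eta$ and $v<\eta$.
\end{lemma}

\begin{proof}
Let $\mu(y,x,\cdot)$ be $\nu_R(y,\cdot)$ if $V(x)\le R$ and $\beta(R,y)\le1-\eta$, and $Q(y,x,\cdot)$ otherwise. Apply the randomization lemma to $\nu_R$ and to $Q$, and use the first map in the first case and the second map otherwise. This gives a map $g$ that represents $\mu$ and does not depend on $x$ in the first case. By \eqref{eq:small}, $(Q-\eta\mu)/(1-\eta)$ is a probability kernel; let $h$ represent it. Set $f(x,y,v)=g(x,y,v/\eta)$ for $v<\eta$, and $f(x,y,v)=h\big(x,y,\frac{v-\eta}{1-\eta}\big)$ for $v\ge\eta$.
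\end{proof}

From now on $f$ is this map, and we take $X_t=Z_{0,t}^{X_0}$. This changes neither the law of $(X,Y)$ nor that of $(X_j,Y,(\eps_t)_{t>j})$ for any $j$, so $\alpha^{X,Y}$ and $b$ are unaffected. We now have $Z_{j,t}^{X_j}=X_t$, and $X_0$, $Y$, $\eps$ are independent. Put
\[
\F_t=\sigma(X_0,Y,\eps_1,\ldots,\eps_t),\qquad
\Gamma_{m,t}=\ga_m\cdots\ga_{t-1},\qquad
S_{m,t}=\sum_{l=m}^{t-1}K_l\,\Gamma_{l+1,t}.
\]
The whole environment is $\F_0$-measurable, and $\eps_{t+1}$ is independent of $\F_t$. The next lemma is the usual iteration of the drift condition (compare \cite[Lemmas 2.6 and A.2]{LT}).

\begin{lemma}\label{lem:drift}
Let $\xi$ be $X_0$ or $x_0$, let $0\le k\le m\le t$, and write $Z_t=Z_{k,t}^{\xi}$. Then
\begin{gather}
\E[V(Z_t)\mid\F_m]\le S_{m,t}+\Gamma_{m,t}V(Z_m),\label{eq:iter}\\
\E[S_{m,t}]\le r_0,\qquad \E[\Gamma_{m,t}V(Z_m)]\le\big(1+\E[V(\xi)]\big)\,r_{t-m}.\label{eq:means}
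\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:drift}, $\E[V(Z_{t+1})\mid\F_t]\le\ga_tV(Z_t)+K_t$, and \eqref{eq:iter} follows by induction on $t$. Summing the bounds $\E[K_l\Gamma_{l+1,t}]\le d_{t-1-l}$ gives $\E[S_{m,t}]\le r_0$. Finally, apply \eqref{eq:iter} between the times $k$ and $m$, multiply by $\Gamma_{m,t}$ and take expectations. Since $\xi$ is independent of $Y$ and $K_{k-1}\ge1$,
\[
\E[\Gamma_{m,t}V(Z_m)]\le\sum_{l=k}^{m-1}\E[K_l\Gamma_{l+1,t}]+\E[\Gamma_{k,t}]\,\E[V(\xi)]
\le r_{t-m}+d_{t-k}\,\E[V(\xi)],
\]
and $d_{t-k}\le r_{t-m}$.
\end{proof}

\subsection{Coupling at deterministic times}

Fix $j\in\N$ and integers $1\le i\le q$. For $t\ge j$, let
\[
X'_t=Z_{j,t}^{x_0},\qquad W_t=V(X_t)+V(X'_t),\qquad D_t=\{X_t\ne X'_t\},\qquad u_t=\P(D_t).
\]
The two trajectories stay together once they meet, so the events $D_t$ decrease. Write $a=\alpha^Y(q+1-i)$ and $e=c\,r_i+2a$. We claim that
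\begin{equation}\label{eq:rec}
u_{s+q+1}-e\le\theta\,(u_s-e),\qquad s\ge j.
\end{equation}
To prove this, fix $s\ge j$ and set $t=s+q$ and $m=t-i$, so that $s\le m<t$.

\medskip\noindent
\emph{Step 1: the environment is favorable.} The event
\[
G=\big\{S_{m,t}\le R/4,\ \beta(R,Y_t)\le1-\eta\big\}
\]
belongs to $\sigma(Y_m,\ldots,Y_t)$. Markov's inequality and \eqref{eq:means} give $\P(S_{m,t}>R/4)\le4r_0/R=1/4$, so $\P(G)\ge1/2$ by \eqref{eq:eta}. The pair $(X_0,\eps)$ is independent of $Y$, and once its value is frozen, $D_s$ becomes an event of $\sigma(Y_l,\,l\le s-1)$. Since $m-(s-1)=q+1-i$, the definition of $\alpha^Y$ yields
\[
\P(D_s\cap G\mid X_0,\eps)\ge\P(D_s\mid X_0,\eps)\,\P(G)-a .
\]
Taking expectations, the event $A=D_s\cap G$ satisfies $\P(A)\ge u_s/2-a$.

\medskip\noindent
\emph{Step 2: both copies are in the small set.} We have $A\in\F_m$, and $2S_{m,t}\le R/2$ on $A$. By Markov's inequality and Lemma~\ref{lem:drift}, applied to $X$ and to $X'$,
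\[
\P(A\cap\{W_t>R\})\le\frac{\E[\ind_AW_t]}{R}
\le\frac{\E[2S_{m,t}\ind_A]+\E[\Gamma_{m,t}W_m]}{R}
\le\frac{\P(A)}2+\frac{c\,r_i}{R}.
\]
As $R\ge4$, the event $B=A\cap\{W_t\le R\}$ satisfies $\P(B)\ge\P(A)/2-c\,r_i/4\ge(u_s-e)/4$.

\medskip\noindent
\emph{Step 3: the copies meet.} By Lemma~\ref{lem:split}, $X_{t+1}=X'_{t+1}$ on $B\cap\{\eps_{t+1}<\eta\}$, so this event is contained in $D_s\setminus D_{t+1}$. Since $B\in\F_t$ is independent of $\eps_{t+1}$,
\[
u_s-u_{t+1}\ge\eta\,\P(B)\ge\frac\eta4\,(u_s-e),
\]
which is \eqref{eq:rec}.

\subsection{End of the proof of Theorem \ref{thm:main}}

Iterating \eqref{eq:rec} from $s=j$ gives $u_{j+k(q+1)}\le\theta^k+e$ for all $k\in\N$. The sequence $(u_t)$ is non-increasing and $j$ is arbitrary, hence
\begin{equation}\label{eq:explicit}
b(n)\le\theta^{\lfrf{n/(q+1)}}+c\,r_i+2\alpha^Y(q+1-i),\qquad n\ge0,\quad 1\le i\le q.
\end{equation}
Since $\lfrf{n/(q+1)}\ge n/(2q)-1$ and $\theta\ge3/4$, the first term is at most $\frac43\kappa^{n/q}$. As $c\ge2$, this proves \eqref{eq:main}. \qed

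\subsection{Proof of Corollary \ref{cor:mix}}

We use the restarting argument of \cite[Lemma 1.2]{L} and \cite[Lemma 2.3]{LT}; see also \cite{T23}. Fix $j\in\N$ and $1\le i\le q\le n$. Let $A\in\sigma((X_t,Y_t),\,t\le j)$ and, for a measurable set $H$ of paths, let
\[
B=\big\{(X_t,Y_t)_{t\ge j+n}\in H\big\},\qquad
B'=\big\{(Z_{j+q,t}^{x_0},Y_t)_{t\ge j+n}\in H\big\}.
\]
These events agree when $X_{j+n}=Z_{j+q,j+n}^{x_0}$, so
\[
|\cov(\ind_A,\ind_B-\ind_{B'})|\le\E|\ind_B-\ind_{B'}|\le b(n-q).
\]
Freezing $(X_0,\eps)$ as in Step 1, we get
\[
\big|\P(A\cap B'\mid X_0,\eps)-\P(A\mid X_0,\eps)\,\P(B'\mid X_0,\eps)\big|\le\alpha^Y(q).
\]
The two factors of the product are independent, being functions of $(X_0,(\eps_t)_{t\le j})$ and of $(\eps_t)_{t>j+q}$ respectively. Taking expectations gives $|\cov(\ind_A,\ind_{B'})|\le\alpha^Y(q)$. By \eqref{eq:explicit},
\[
\alpha^{X,Y}(n)\le\alpha^Y(q)+b(n-q)\le\tfrac43\kappa^{n/q-1}+c\,r_i+3\alpha^Y(q+1-i).
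\]
The result follows because $\kappa\ge3/4$ and $c+1\ge3$. \qed

\subsection{Proof of Corollary \ref{cor:stat}}

We start the chain in the remote past, an idea that goes back to Loynes \cite{Loy}. Let $b_0$ be the sequence $b$ for the initial state $X_0=x_0$. It tends to $0$ by Theorem~\ref{thm:main}, and by stationarity
\[
\P\big(Z_{t-m,t}^{x_0}\ne Z_{t-n,t}^{x_0}\big)\le b_0(n),\qquad t\in\Z,\quad m\ge n\ge0.
\]
Choose $n_k\uparrow\infty$ with $\sum_kb_0(n_k)<\infty$. By the Borel--Cantelli lemma, the sequence $(Z_{t-n_k,t}^{x_0})_k$ is almost surely eventually constant. Its final value $X_t^*$ satisfies
\begin{equation}\label{eq:back}
\P\big(X_t^*\ne Z_{t-n,t}^{x_0}\big)\le b_0(n),\qquad n\ge0.
\end{equation}
Letting $n\to\infty$ in $Z_{t-n,t+1}^{x_0}=f(Z_{t-n,t}^{x_0},Y_t,\eps_{t+1})$ and using \eqref{eq:back}, we get $X_{t+1}^*=f(X_t^*,Y_t,\eps_{t+1})$ almost surely. Moreover, $X_t^*$ is a measurable function of $(Y_{t-l-1},\eps_{t-l})_{l\ge0}$, the same for every $t$. Hence $X^*$ is an MCRE and $(X^*,Y)$ is stationary.

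The first probability in the statement equals $\P(Z_{0,n}^{X_0}\ne X_n^*)$. Comparing both variables with $Z_{0,n}^{x_0}$ bounds it by $b(n)+b_0(n)$, and Theorem~\ref{thm:main} applies. For the second bound, repeat the proof of Corollary~\ref{cor:mix} with $X^*$ in place of $X$: the event $A$ depends only on $(Y_t,\eps_t)_{t\le j}$, and \eqref{eq:back} gives $\E|\ind_B-\ind_{B'}|\le b_0(n-q)$. \qed

\appendix

\section{Annex}\label{ap:annex}

This example is not used in the proofs. It shows that Theorem~\ref{thm:main} needs both $\E[V(X_0)]<\infty$ and a lower bound on $K$, whatever the choice of $f$ and $x_0$.

Take $\X=(0,\infty)$, $V(x)=x$ and the deterministic environment $Y_t=t$, so that $\alpha^Y\equiv0$. Given positive numbers $\ga_t$, set $a_t=\ga_0\cdots\ga_{t-1}$ and
\[
Q(t,x,\cdot)=\frac1{1+x}\,\delta_{a_{t+1}}+\frac x{1+x}\,\delta_{\ga_tx},
\qquad
\pi(x)=\prod_{k\ge0}\frac{2^kx}{1+2^kx}>0 .
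\]
Then \eqref{eq:small} and {\bf A2} hold with $\beta(R,t)=R/(1+R)$, and \eqref{eq:drift} holds whenever $K_t\ge a_{t+1}$.

\begin{enumerate}
\item \emph{The moment of $X_0$.} Let $\ga_t=1/2$ and $K_t=1$. Then $r_i$ decays geometrically, and for any $\kappa\in(0,1)$ the infimum in \eqref{eq:main} is $O(\rho^{\sqrt n})$ for some $\rho<1$. The trajectory issued from $x_0$ never exceeds $z=\max(1,x_0)$. A trajectory issued from a point above $2^nz$ is halved $n$ times in a row with probability at least $\pi(1)$. Thus $b(n)\ge\pi(1)\,\P(X_0>2^nz)$, and this lower bound is of order $1/n$ for a suitable law of $X_0$.

\item \emph{The lower bound on $K$.} Let $(\ga_t)$ consist of $m$ terms equal to $1/4$ followed by $m$ terms equal to $2$, for $m=1,2,\ldots$ in turn. Let $K_t=a_{t+1}>0$ and $X_0=1$. Then $X_t=a_t\le2^{-t/2}$, $d_0\le3$ and $d_\ell=\sup_{t\ge\ell}a_t$ for $\ell\ge1$, so {\bf A1} holds. Given $n$, choose $j$ at the start of a run of at least $n$ terms equal to $2$, and so large that $a_j<x_0$. With probability at least $\pi(x_0)$ we have $Z_{j,j+n}^{x_0}=2^nx_0\ne a_{j+n}$. Thus $b(n)\ge\pi(x_0)$ for every $n$.
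\end{enumerate}

\end{document}
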